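# An integral test for quantitative measure and orbit equivalence of amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all non-decreasing functions $\varphi$ for which there is a $\varphi$-integrable measure equivalence, or orbit equivalence, from $\mathbb Z^n$ to $\mathbb Z^m$, where $n>m$. The best previous classification, due to Jiao, covers products of powers and iterated logarithms. For a class of $\varphi$ that contains all concave functions, we then solve the same problem with $\mathbb Z^m$ replaced by any group of polynomial growth and $\mathbb Z^n$ replaced by any finitely generated amenable group of larger growth. No tiling hypothesis is needed. Along the way we prove that the isoperimetric profile of every finitely generated group is doubling.

## 1. Introduction

### 1.1. Definitions

The groups $G,H$ are infinite and finitely generated, with finite symmetric generating sets $S_G,S_H$ and word lengths $|\cdot|$. For a finite set $A\subset G$ put $\partial A=\{(s,a)\in S_G\times A: sa\notin A\}$. For real $v,r\ge1$, the *isoperimetric profile* and, for amenable $G$, the *Følner function* are
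$$j_G(v)=\max_{1\le|A|\le v}\frac{|A|}{|\partial A|},\qquad \mathrm{Fol}_G(r)=\min\{|A|: A\ne\emptyset,\ |\partial A|\le |A|/r\}.$$
Thus $1/|S_G|\le j_G(v)\le v$, and $\mathrm{Fol}_G(r)\le v$ if and only if $j_G(v)\ge r$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants.

A *measure equivalence* (ME) from $G$ to $H$ is a standard measure space $(\Omega,\mu)$ with commuting free measure-preserving actions of $G$ and $H$, and chosen fundamental domains $X_G,X_H$ of finite measure. We normalise $\mu(X_H)=1$. Its cocycle $\kappa:G\times X_H\to H$ is defined by $\kappa(g,x)gx\in X_H$. The reverse cocycle $H\times X_G\to G$ is defined symmetrically.

An *orbit equivalence* (OE) is a pair of free probability-measure-preserving (p.m.p.) actions with the same orbits. Its cocycle is defined by $gx=\kappa(g,x)x$. An OE gives an ME with the same integrability [DKLMT]. In both cases we consider the random variable
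$$\xi=\max\Big(1,\ \max_{s\in S_G}|\kappa(s,\cdot)|\Big).$$

A *gauge* is any non-decreasing function $\varphi:[0,\infty)\to[0,\infty)$. A coupling is *$\varphi$-integrable* if $\mathbb E\,\varphi(\xi/c)<\infty$ for some $c\ge1$. This is the usual $(\varphi,L^0)$-integrability, which can be checked on generators [DKLMT, Prop. 2.22]. The coupling is *$(\varphi,L^\infty)$-integrable* if, in addition, the reverse cocycle is essentially bounded on each generator.

Define the *envelope* of a gauge by
$$\varphi^\flat(t)=\inf_{u\ge1}\,(1+\varphi(u))(1+t/u).$$
It is concave and non-decreasing, and $1\le\varphi^\flat\le2(1+\varphi)$ on $[1,\infty)$. Call $\varphi$ *regular* if $\varphi\lesssim\varphi^\flat$. Concave gauges, subadditive gauges, and gauges with $\varphi(t)/t$ eventually non-increasing are all regular. If $\varphi$ is regular, then $1+\varphi\asymp\varphi^\flat$, so $1+\varphi(Ct)\asymp1+\varphi(t)$ for each fixed $C>0$.

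### 1.2. Previous results

Let $n>m$. Delabie, Koivisto, Le Maître and Tessera [DKLMT] constructed an OE from $\mathbb Z^n$ to $\mathbb Z^m$ that is $t^{m/n}/(\log t)^{1+\varepsilon}$-integrable. They excluded $t^p$ for $p>m/n$, and Correia [C] excluded $p=m/n$. Jiao [J] then settled all gauges $t^\alpha\prod_{i\le k}(\log^{(i)}t)^{-\beta_i}$ with $\beta_i\ge0$. In particular, he excluded $t^{m/n}/(\log t\cdots\log^{(k)}t)$ for every $k$.

For general groups of polynomial growth of degrees $n>m$, the threshold is known on the power scale: it is $p<m/n$, by Delabie, Llosa Isenrich and Tessera [DLT] together with [C]. Correia also reports an unpublished ME of Escalier and Joseph from $\mathbb Z^2$ to $\mathbb Z$ that is $(t^p,L^\infty)$-integrable for all $p<1/2$.

For general amenable groups, [DKLMT] proves the obstruction $\varphi(j_H(v))\lesssim j_G(Cv)$ when $t/\varphi(t)$ is non-decreasing. Nearly matching couplings are known for particular families, including lamplighters [DKLMT], Brieussel–Zheng groups [E] and lampshufflers [CD]. They come from Følner tilings or from wreath-type constructions.

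Question 1.2 of [DKLMT] asks whether an amenable group $G$ has a $j_G$-integrable OE to $\mathbb Z$. Correia showed that it does not if $G$ is not virtually cyclic and $j_G$ is doubling. He asked whether $j_G$ is always doubling [C, Question 1.3].

### 1.3. New results

For lattices we classify all gauges.

**Theorem A.** *Let $n>m\ge1$ and let $\varphi$ be any gauge. The following are equivalent.*

1. *There is a $\varphi$-integrable ME from $\mathbb Z^n$ to $\mathbb Z^m$.*
2. *There is a $\varphi$-integrable OE from $\mathbb Z^n$ to $\mathbb Z^m$.*
3. $\displaystyle\int_1^\infty\varphi^\flat(t)\,t^{-1-m/n}\,dt<\infty$.

*If $\varphi$ is regular, they are also equivalent to each of the following.*

4. $\displaystyle\int_1^\infty\varphi(t)\,t^{-1-m/n}\,dt<\infty$.
5. *There is a $(\varphi,L^\infty)$-integrable ME from $\mathbb Z^n$ to $\mathbb Z^m$.*

Jiao's classification follows from Bertrand's convergence test. The envelope cannot be omitted: some gauges satisfying condition 2 reach $t^{m/(n-m)-o(1)}$ along a sequence (Remark 5.1).

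Next we replace $\mathbb Z^n$ by an arbitrary amenable group.

**Theorem B.** *Let $H$ have polynomial growth of degree $m\ge1$. Let $G$ be any amenable group that does not have polynomial growth of degree at most $m$. For every regular gauge $\varphi$, the existence of a $\varphi$-integrable ME from $G$ to $H$ and the existence of a $\varphi$-integrable OE from $G$ to $H$ are both equivalent to*
$$\int_1^\infty\varphi\big(\mathrm{Fol}_G(r)^{1/m}\big)\frac{dr}{r^2}<\infty .$$
*In particular, if $\omega$ is a regular gauge, such couplings exist for $\varphi(t)=\omega(j_G(t^m))$, $t\ge 1$, if and only if $\int_1^\infty\omega(r)r^{-2}dr<\infty$.*

Taking $\omega(r)=r/(\log r\cdots\log^{(k)}r)$ extends Jiao's theorem to all these pairs of groups. Taking $\omega(r)=r$ and $H=\mathbb Z$ answers [DKLMT, Question 1.2] negatively for every amenable group that is not virtually cyclic.

Theorem B is a special case of the next result, which produces a single optimal coupling. Say that $H$ has *controlled Følner sets* if there is $C_0\ge1$ such that, for each $r\ge1$, the ball of radius $C_0r$ contains a non-empty set $F$ with $|\partial F|\le|F|/r$. Groups of polynomial growth have this property. So do polycyclic groups, the groups $BS(1,k)$, and the lamplighters $L\wr\mathbb Z$ with $L$ finite [Te, §1.2].

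**Theorem C.** *Let $G$ be amenable and let $H$ have controlled Følner sets. Assume that for some $\theta\in(0,1)$,*
$$\frac{j_G(w)}{j_G(v)}\lesssim\Big(\frac{j_H(w)}{j_H(v)}\Big)^{\theta}\qquad(1\le v\le w).\tag{1}$$
*Put $\rho(r)=j_H(\mathrm{Fol}_G(r))$.*

*(a) For every ME from $G$ to $H$ there is $c>0$ such that every concave gauge $\psi$ satisfies*
$$\mathbb E\,\psi(\xi)\ge c\int_1^\infty\psi(\rho(r))\frac{dr}{r^2}.$$

*(b) There are an OE from $G$ to $H$ and a constant $C$ such that $\mathbb P(\xi>C\rho(r))\le C/r$ for all $r\ge1$.*

*(c) For regular $\varphi$, a $\varphi$-integrable ME from $G$ to $H$ exists if and only if $\int_1^\infty\varphi(\rho(r))r^{-2}dr<\infty$. The OE in (b) is $\varphi$-integrable for all these $\varphi$ simultaneously.*

Here are some examples. Let $L$ denote a non-trivial finite group. Let $\mathcal E$ consist of the polycyclic groups of exponential growth and the groups $L\wr\mathbb Z$. Groups in $\mathcal E$ have profile $\asymp\log(1+v)$, and $L\wr\mathbb Z^d$ has profile $\asymp(\log(1+v))^{1/d}$; see [DKLMT, §1.1] for references. For regular $\varphi$ we obtain:

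| $G$ | $H$ | A $\varphi$-integrable ME or OE exists if and only if |
|---|---|---|
| growth degree $n$ | growth degree $m<n$ | $\int_1^\infty\varphi(t)t^{-1-m/n}dt<\infty$ |
| in $\mathcal E$ | polynomial growth | $\int_1^\infty\varphi(e^r)r^{-2}dr<\infty$ |
| $L\wr\mathbb Z^d$, $d\ge2$ | in $\mathcal E$ | $\int_1^\infty\varphi(t)t^{-1-1/d}dt<\infty$ |

Two ingredients are of independent interest. The first says that the weak-type version of [DKLMT, Question 1.2] always has a positive answer.

**Theorem D.** *Every free p.m.p. action of an amenable group $G$ on $(X,\mu)$ has the same orbits as a free p.m.p. $\mathbb Z$-action whose cocycle $a:G\times X\to\mathbb Z$ satisfies*
$$\mu\Big\{x:\max_{s\in S_G}|a(s,x)|\ge v\Big\}\le\frac8{j_G(v)}\qquad(v\ge1).$$

The second answers Correia's doubling question.

**Theorem E.** *If $G$ is not virtually nilpotent, then $\limsup_{v\to\infty}j_G(\lambda v)/j_G(v)\le2$ for every $\lambda>1$. Consequently $j_G(2v)\lesssim j_G(v)$ for every $G$.*

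We do not treat pairs of equal polynomial growth degree. We also do not decide whether the coupling in condition 5 of Theorem A can always be an OE.

## 2. Regularity of the isoperimetric profile

We use three known facts.

**(F1)** The groups of polynomial growth are the virtually nilpotent groups, and their balls satisfy $|B(r)|\asymp r^d$ for an integer $d$ (Gromov, Bass, Guivarc'h). The degree $d$ is $1$ only for virtually cyclic groups. By pigeonhole, some ball of radius between $r$ and $2r$ has $|\partial B|\lesssim|B|/r$, so these groups have controlled Følner sets. Together with the inequality of Coulhon and Saloff-Coste [CS], this gives $j(v)\asymp v^{1/d}$.

**(F2)** (Balog–Szemerédi–Gowers theorem, in the form of Tao [Ta, §5].) For each $\eta>0$ there are $K$ and $c>0$ with the following property. Let $A,B$ be finite non-empty subsets of a group such that $ab=a'b'$ has at least $\eta|A|^{3/2}|B|^{3/2}$ solutions with $a,a'\in A$ and $b,b'\in B$. Then $|A\cap xP|\ge c|A|$ for some element $x$ and some finite $K$-approximate subgroup $P$.

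**(F3)** (Breuillard–Green–Tao [BGT, Theorem 1.6].) A finite $K$-approximate subgroup is covered by $O_K(1)$ left cosets of a virtually nilpotent subgroup.

*Proof of Theorem E.* If $G$ is non-amenable, then $j_G$ is monotone and bounded, and there is nothing to prove. So let $G$ be amenable and not virtually nilpotent.

**Step 1: if $N\le G$ has infinite index, then $|A\cap xN|\le|\partial A|$ for every finite $A$ and every $x$.**

The Schreier graph of $G/N$ is connected and infinite. So there are distinct cosets $xN=C_0,\dots,C_l$ with $C_{i+1}=s_iC_i$, $s_i\in S_G$, and $A\cap C_l=\emptyset$. At least $|A\cap C_i|-|A\cap C_{i+1}|$ elements $a\in A\cap C_i$ satisfy $s_ia\notin A$. Summing over $i$ proves the claim.

**Step 2: Følner sets have small energy.** Put
$$e(A)=|A|^{-3}\sum_{g\in G}|A\cap Ag|^2 .$$
The sum counts the solutions in (F2) for $B=A^{-1}$. If $e(A)\ge\eta$, then (F2) and (F3) give a virtually nilpotent subgroup $N$ and an element $x$ with $|A\cap xN|\ge c'(\eta)|A|$. Since $N$ has infinite index, Step 1 gives $|\partial A|\ge c'(\eta)|A|$. Hence $e(A)\to0$ as $|\partial A|/|A|\to0$.

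**Step 3: intersect a Følner set with its translates.** We have
$$\sum_g|A\cap Ag|=|A|^2,\qquad\sum_g|\partial(A\cap Ag)|\le2|A||\partial A|.$$
Indeed, writing $a=bg$, the second sum counts the triples $(s,a,b)\in S_G\times A\times A$ with $sa\notin A$ or $sb\notin A$.

Let $A$ attain the maximum defining $j_G(\lambda v)$, so that $v\ge|A|/\lambda$. The terms with $|A\cap Ag|>v$ contribute at most $\lambda e(A)|A|^2$ to the first sum. Every other term satisfies $|A\cap Ag|\le j_G(v)|\partial(A\cap Ag)|$. Therefore
$$(1-\lambda e(A))|A|^2\le2j_G(v)|A||\partial A|,$$
that is, $(1-\lambda e(A))\,j_G(\lambda v)\le2j_G(v)$. By amenability and Step 2, $e(A)\to0$ as $v\to\infty$. This proves the first assertion. The second follows, using (F1) for virtually nilpotent groups. ∎

Let $\delta>0$. Iterating Theorem E with $\lambda=3^{1/\delta}$ gives
$$j_G(w)\lesssim(w/v)^\delta j_G(v)\qquad(1\le v\le w)\tag{2}$$
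whenever $G$ is not virtually nilpotent. If $G$ has growth degree $d$, then (2) holds with $\delta=1/d$ by (F1). In particular, (2) holds with $\delta=1/2$ unless $G$ is virtually cyclic.

For amenable $G$ we also have
$$r\le j_G(\mathrm{Fol}_G(r))\lesssim r\qquad(r\ge1).\tag{3}$$
Indeed, if $v=\mathrm{Fol}_G(r)\ge2$, then $j_G(v)\lesssim j_G(v/2)<r$. If $v=1$, then $j_G(v)\le1$.

## 3. The lower bound

We transport a Følner set through the coupling, in the spirit of [DKLMT], to obtain an estimate that is uniform over all scales. We then superpose these estimates. Jiao [J] used such a superposition for his gauges.

**Lemma 3.1.** *For every ME from $G$ to $H$ there is $M\ge1$ such that*
$$\mathbb E\min\Big(\frac{\xi}{j_H(v)},1\Big)\ge\frac1{2|S_G|\,j_G(Mv)}\qquad(v\ge1).$$

*Proof.* For $z\in\Omega$ let $N(z)=\#\{g\in G:gz\in X_H\}$. This function is $G$-invariant, and $\int_{X_G}N=\mu(X_H)=1$. Choose $M\ge1$ with $\int_{X_G}(N-M/2)_+\le1/4$.

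Let $F\subset H$ attain $j_H(v)$, and put
$$W=\bigsqcup_{f\in F}f^{-1}X_H,\qquad A_z=\{g\in G:gz\in W\}\quad(z\in X_G).$$
Since the actions commute,
$$b(z):=\frac{|A_z|}{|F|}=\frac1{|F|}\sum_{f\in F}N(fz).$$
Each $fX_G$ is a fundamental domain for $G$, so $z\mapsto N(fz)$ has the same distribution on $X_G$ as $N$. Thus $\int_{X_G} b=1$ and, by convexity, $\int_{X_G}(b-M/2)_+\le1/4$.

On $\{b>M\}$ we have $b\le2(b-M/2)$. Hence $\int_{\{b\le M\}}b\ge1/2$. Where $b\le M$ we have $|A_z|\le Mv$, and so
$$\int_{X_G}|\partial A_z|\,d\mu(z)\ge\frac{|F|}{2j_G(Mv)}.\tag{4}$$

The left side of (4) equals $\sum_{s\in S_G}\mu\{w\in W:sw\notin W\}$. For $x\in X_H$ and $f\in F$,
$$sf^{-1}x=(\kappa(s,x)f)^{-1}\,\kappa(s,x)sx\in(\kappa(s,x)f)^{-1}X_H .$$
This point lies outside $W$ exactly when $\kappa(s,x)f\notin F$. The function $h\mapsto|hF\setminus F|$ is subadditive, so it is at most $\min(|h||\partial F|,|F|)$. Hence the left side of (4) is at most $|S_G|\,|F|\,\mathbb E\min(\xi/j_H(v),1)$. ∎

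*Proof of Theorem C(a).* Apply Lemma 3.1 with $v=\mathrm{Fol}_G(r)$. By doubling and (3),
$$\mathbb E\min(\xi/\rho(r),1)\gtrsim1/r.\tag{5}$$
By (1) and (3), $r/u\lesssim(\rho(r)/\rho(u))^\theta$ for $1\le u\le r$. Equivalently,
$$\rho(u)\lesssim(u/r)^{1/\theta}\rho(r).\tag{6}$$
In particular, the non-decreasing function $\rho$ is unbounded.

Fix $t>0$, and let $r$ be the least element of $\{1,2,4,\dots\}$ with $\rho(r)\ge t$. By (5), $\mathbb E\min(\xi/t,1)\gtrsim1/r$. If $r\ge2$, then $t>\rho(r/2)$, and (6) gives
$$\int_1^\infty\min\Big(\frac{\rho(u)}t,1\Big)\frac{du}{u^2}\lesssim\int_1^{r/2}\Big(\frac ur\Big)^{1/\theta}\frac{du}{u^2}+\frac2r\lesssim\frac1r,$$
because $\theta<1$. If $r=1$, the integral on the left is at most $1=1/r$. So there is $c\in(0,1]$ with
$$\mathbb E\min(\xi,t)\ge c\int_1^\infty\min(\rho(u),t)\frac{du}{u^2}\qquad\text{for all }t>0.\tag{7}$$
By monotone convergence, (7) also holds for $t=\infty$.

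Every concave gauge can be written, for $x>0$, as
$$\psi(x)=\psi(0+)+\int_{(0,\infty]}\min(x,t)\,d\tau(t),$$
where $\tau$ is the positive measure with $\tau((x,\infty])=\psi'(x+)$. Integrating (7) against $\tau$, and using $\int_1^\infty u^{-2}du=1$ for the constant term, proves (a). ∎

**Corollary 3.2.** *Under the hypotheses of Theorem C, let $\varphi$ be any gauge. If a $\varphi$-integrable ME from $G$ to $H$ exists, then $\int_1^\infty\varphi^\flat(\rho(r))r^{-2}dr<\infty$.*

*Proof.* Suppose $\mathbb E\varphi(\xi/c)<\infty$. Taking $u=\max(1,\xi/c)$ in the definition of $\varphi^\flat$ gives
$$\varphi^\flat(\xi)\le(1+c)\big(1+\varphi(1)+\varphi(\xi/c)\big).$$
Now apply (a) to $\psi=\varphi^\flat$. ∎

## 4. The optimal orbit equivalence

Let $G$ act freely and p.m.p. on $(X,\mu)$. We discard invariant null sets without comment. For a Borel equivalence relation $Q$ on $X$, put
$$\mathrm{cut}(Q)=\sum_{s\in S_G}\mu\{x:(x,sx)\notin Q\}.$$
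The next lemma replaces tilings. It uses the min-wise sampling trick of Broder [B].

**Lemma 4.1.** *For every finite non-empty $F\subset G$ there is a Borel equivalence relation $Q$ with $\mathrm{cut}(Q)\le2|\partial F|/|F|$, each of whose classes lies in a set $Fz$ with $z\in X$.*

*Proof.* Put $K=F^{-1}(S_G\cup\{e\})$. The graph joining $x$ to $gx$ for $g\in KK^{-1}\setminus\{e\}$ has bounded degree. It therefore has a proper Borel colouring with finitely many colours [KST, Prop. 4.6]. This colouring is injective on each set $Kx$.

Order the colours uniformly at random. Let $z(x)$ be the point of $F^{-1}x$ with least colour, and let $Q$ be the relation $z(x)=z(x')$. The class with centre $z$ lies in $Fz$.

We have $z(x)=z(sx)$ whenever the least-coloured point of $F^{-1}x\cup F^{-1}sx$ belongs to both sets. So $z(x)\ne z(sx)$ has probability at most
$$\frac{|F^{-1}\triangle F^{-1}s|}{|F|}=\frac{2|sF\setminus F|}{|F|}.$$
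The expected cut is thus at most $2|\partial F|/|F|$, and some ordering achieves this bound. ∎

**Lemma 4.2.** *Let $F_k\subset G$, $k\ge0$, be finite non-empty sets with $|\partial F_k|\le2^{-k}|F_k|$. There are a measure-preserving bijection $T$ with the same orbits as $G$, and Borel equivalence relations $P_k$, such that:*

- *$\mathrm{cut}(P_k)\le4\cdot2^{-k}$;*
- *each $P_k$-class lies in a set $F_kz$ and is an interval of a $T$-orbit.*

*Proof.* Apply Lemma 4.1 to $F_k$ to get $Q_k$, and set $P_k=\bigcap_{i\ge k}Q_i$. These relations increase with $k$, and
$$\mathrm{cut}(P_k)\le\sum_{i\ge k}2\cdot2^{-i}=4\cdot2^{-k}.$$
Since the cuts tend to zero, $\bigcup_kP_k$ is the orbit relation almost everywhere.

We now use the classical ordering of a hyperfinite relation. Fix a Borel linear order $\prec$ on $X$, and order each $P_0$-class by $\prec$. Order each $P_{k+1}$-class by concatenating its already ordered $P_k$-classes, taken in the order of their $\prec$-least points.

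In the limit, each orbit is linearly ordered and every $P_k$-class is an interval. Any two points of an orbit lie in a common finite interval. The set of points that are first in their orbit has pairwise disjoint $G$-translates, so it is null. The same holds for last points. Hence almost every orbit is ordered like $\mathbb Z$.

Let $T$ be the successor map. It is a Borel bijection whose graph lies in the orbit relation, so it preserves $\mu$. ∎

*Proof of Theorem D.* Apply Lemma 4.2 with $|F_k|=\mathrm{Fol}_G(2^k)$, and write $gx=T^{a(g,x)}x$. The estimate is trivial if $j_G(v)<1$. Otherwise choose $k\ge0$ with $2^k\le j_G(v)<2^{k+1}$. Then $|F_k|\le v$, so $(x,sx)\in P_k$ implies $|a(s,x)|<v$. The measure in question is therefore at most $4\cdot2^{-k}\le8/j_G(v)$. ∎

*Proof of Theorem C(b).* We give both groups the orbits of a $\mathbb Z$-action and then synchronise the two actions.

**The group $G$.** Take a free p.m.p. action on $(X,\mu)$, for example a Bernoulli shift, with $T$ and $a$ as in Theorem D. By (1), $j_G(w)\lesssim w^\theta$, so $G$ is not virtually cyclic. Thus (2) holds with $\delta=1/2$. For $s\in S_G$ and $v\ge1$ we get
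$$\begin{aligned}\int\min\Big(\frac{|a(s,x)|}v,1\Big)d\mu&=\frac1v\int_0^v\mu\{|a(s,\cdot)|\ge u\}\,du\\&\lesssim\frac1v+\frac1{v\,j_G(v)}\int_1^v\Big(\frac vu\Big)^{1/2}du\lesssim\frac1{j_G(v)}.\end{aligned}\tag{8}$$

**The group $H$.** Take a free p.m.p. action on $(Y,\nu)$. Apply Lemma 4.2 with sets $F_k$ contained in the balls of radius $C_02^k$. This gives a transformation $U$ and relations $P_k$ on $Y$. Write $hy=U^{a'(h,y)}y$, and let $n_k(y)$ be the size of the $P_k$-class of $y$.

Since the action preserves $\nu$, a function has the same integral as its average over $P_k$-classes. On a class $Ay$ with $A\subset H$, the function $y'\mapsto\#\{s\in S_H:(y',sy')\notin P_k\}$ has average $|\partial A|/|A|\ge1/j_H(|A|)$. Hence
$$\int\frac{d\nu}{j_H(n_k)}\le\mathrm{cut}(P_k)\le4\cdot2^{-k}.\tag{9}$$
Since the classes are $U$-intervals, the same averaging gives
$$\nu\{y:(y,U^ty)\notin P_k\}=\int\min(|t|/n_k,1)\,d\nu\qquad(t\in\mathbb Z).\tag{10}$$

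**The coupling.** On $(X\times Y,\mu\times\nu)$ define
$$g(x,y)=(gx,U^{a(g,x)}y),\qquad h(x,y)=(T^{a'(h,y)}x,hy).$$
The cocycle identities make these free p.m.p. actions. Both have the same orbits as $T\times U$, so they form an OE. Its cocycle satisfies $\kappa(g,(x,y))\,y=U^{a(g,x)}y$.

If $(y,U^{a(s,x)}y)\in P_k$, then $\kappa(s,(x,y))\in F_kF_k^{-1}$, so its length is at most $2C_02^k$. By (10), Fubini's theorem and (8),
$$\mathbb P(\xi>2C_02^k)\le\sum_{s\in S_G}\iint\min\Big(\frac{|a(s,x)|}{n_k(y)},1\Big)d\mu\,d\nu\lesssim\int\frac{d\nu}{j_G(n_k)}.\tag{11}$$

Fix $r\ge1$. For every $v\ge1$,
$$\frac1{j_G(v)}\lesssim\frac1r\Big(1+\frac{\rho(r)}{j_H(v)}\Big).\tag{12}$$
For $v\ge\mathrm{Fol}_G(r)$ this holds because $j_G(v)\ge r$. For smaller $v$ it follows from (1) with $w=\mathrm{Fol}_G(r)$.

Let $k\ge0$ be least with $2^k\ge\rho(r)$. Then $2^k\lesssim\rho(r)$, since $\rho\ge1/|S_H|$. By (11), (12) and (9),
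$$\mathbb P(\xi>2C_02^k)\lesssim\frac{1+4\rho(r)2^{-k}}r\le\frac5r.$$
This proves (b). ∎

*Proof of Theorem C(c).* Necessity follows from Corollary 3.2 and $\varphi\lesssim\varphi^\flat$. For sufficiency, the OE in (b) satisfies, for every gauge,
$$\mathbb E\varphi(\xi/C)\le\varphi(\rho(1))+\sum_{k\ge0}\varphi(\rho(2^{k+1}))\,\mathbb P\big(\xi>C\rho(2^k)\big)\lesssim\sum_{k\ge0}2^{-k}\varphi(\rho(2^k)).$$
By monotonicity, the last sum is at most $2\int_1^\infty\varphi(\rho(r))r^{-2}dr$. ∎

*Proof of Theorem B.* By (F1), $H$ has controlled Følner sets and $j_H(v)\asymp v^{1/m}$. If $G$ has growth degree $n>m$, then (1) holds with $\theta=m/n$. Otherwise $G$ is not virtually nilpotent, and (2) with $\delta=1/(2m)$ gives (1) with $\theta=1/2$. Since $\rho\asymp\mathrm{Fol}_G^{1/m}$, Theorem C(c) gives the criterion.

Now let $\varphi(t)=\omega(j_G(t^m))$ for $t\ge1$. By (1), $j_G(t^m)\lesssim(t/u)\,j_G(u^m)$ for $t\ge u\ge1$. Since $1+\omega\asymp\omega^\flat$ and $\omega^\flat$ is concave, we get $\varphi(t)\lesssim(t/u)(1+\varphi(u))$. So $\varphi$ is regular. Finally, (3) gives $1+\varphi(\mathrm{Fol}_G(r)^{1/m})\asymp1+\omega(r)$. ∎

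## 5. Lattices: proof of Theorem A

The implications $2\Rightarrow1$ and $5\Rightarrow1$ are immediate. Corollary 3.2, with $\rho(r)\asymp r^{n/m}$, gives $1\Rightarrow3$. For regular $\varphi$, conditions 3 and 4 are equivalent because $1+\varphi\asymp\varphi^\flat$. It remains to prove $3\Rightarrow2$ and $4\Rightarrow5$.

In this section we use the sup norm, which changes only constants. Write $[N]=\{0,\dots,N-1\}$.

### 5.1. A family of orbit equivalences

We regroup digits, as in [DKLMT] and [J]. The new features are that the block lengths are adapted to $\varphi$, and that the map on each block has a small Lipschitz constant.

Let $1=q_0<q_1<\cdots$ be powers of two, and put $d_k=q_{k+1}/q_k$. Let $\mathbb Z_2$ denote the $2$-adic integers. Points $x\in\mathbb Z_2^n$ and $y\in\mathbb Z_2^m$ have unique expansions
$$x=\sum_kq_k^mx_k,\quad x_k\in[d_k^m]^n,\qquad\qquad y=\sum_kq_k^ny_k,\quad y_k\in[d_k^n]^m .$$
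Under Haar measure the digits are independent and uniform.

Choose any bijection $\sigma_k:[d_k^m]^{n-m}\to[d_k^{n-m}]^m$. Define a bijection $\pi_k:[d_k^m]^n\to[d_k^n]^m$ by
$$\pi_k(u,w)=d_k^{n-m}u+\sigma_k(w),\qquad u\in[d_k^m]^m,\quad w\in[d_k^m]^{n-m}.$$
Changing one coordinate of the argument by $1$ moves its image by at most $d_k^{n-m}$.

Put $\Phi(x)=\sum_kq_k^n\pi_k(x_k)$. This is a measure-preserving bijection $\mathbb Z_2^n\to\mathbb Z_2^m$. Outside the null set of points with a coordinate in $\mathbb Z$, two points differ by an integer vector exactly when their digits eventually agree. So $\Phi$ is an OE between the translation actions of $\mathbb Z^n$ and $\mathbb Z^m$.

Add a basis vector $e_i$ to $x$, and let $k$ be the digit at which the carry stops. A given value of $k$ occurs with probability at most $q_k^{-m}$. The digit $x_k$ increases by $e_i$, and the higher digits are unchanged. The lower digits contribute a vector in $[q_k^n]^m$ to $\Phi$, both before and after the addition. Hence
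$$|\Phi(x+e_i)-\Phi(x)|\le q_k^nd_k^{n-m}+q_k^n\le2q_k^mq_{k+1}^{n-m}.$$
The displacement for $-e_i$ has the same length distribution. Thus $\Phi$ is $\varphi$-integrable whenever
$$\sum_kq_k^{-m}\,\varphi\big(q_k^mq_{k+1}^{n-m}\big)<\infty.\tag{13}$$

### 5.2. Choosing the scales: $3\Rightarrow2$

Let $q$ range over $\{1,2,4,\dots\}$, and put $b(q)=q^{-m}\varphi^\flat(q^n)$. Condition 3 gives $\sum_qb(q)<\infty$.

For each $q$ there is $u\in[1,q^n]$ with
$$(1+\varphi(u))\,q^n/u\le2\varphi^\flat(q^n).$$
To find it, take a near-minimiser in the definition of $\varphi^\flat(q^n)$, and replace it by $q^n$ if it exceeds $q^n$. Define $z=z(q)\in(0,q]$ by $u=z^mq^{n-m}$. Then
$$z^{-m}\big(1+\varphi(z^mq^{n-m})\big)\le2b(q).\tag{14}$$
Since $b(q)\to0$, this forces $z(q)\to\infty$.

For $q\ge2$, let $p(q)$ be the largest power of two not exceeding $\max(1,z(q)/2)$. Then $1\le p(q)<q$ and $p(q)\to\infty$. For all large $q$ we have $z(q)/4<p(q)\le z(q)$, so (14) gives
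$$p(q)^{-m}\varphi\big(p(q)^mq^{n-m}\big)\le2\cdot4^m\,b(q).\tag{15}$$

Declare $p(q)$ to be the parent of $q$. This makes $\{1,2,4,\dots\}$ an infinite tree rooted at $1$. Every vertex has finitely many children, because $p(q)\to\infty$. König's lemma gives a ray $1=q_0<q_1<\cdots$ with $p(q_{k+1})=q_k$. By (15) and the summability of $b$, this sequence satisfies (13). ∎

**Remark 5.1.** For $k\ge1$ take $q_k=2^{k!}$, and for $k\ge0$ put $t_k=q_k^mq_{k+1}^{n-m}$. Let $\varphi=0$ on $[0,t_0]$ and $\varphi=2^{-k}q_k^m$ on $(t_{k-1},t_k]$. This is a gauge satisfying (13), so a $\varphi$-integrable OE exists. However,
$$\frac{\log\varphi(2t_{k-1})}{\log(2t_{k-1})}\longrightarrow\frac m{n-m}>\frac mn,$$
so the integral in condition 4 diverges. Condition 4 is therefore not necessary for general gauges.

### 5.3. A bounded reverse cocycle: $4\Rightarrow5$

Take $q_k=2^k$. Then (13) holds for every gauge satisfying condition 4, so $\Phi$ is $\varphi$-integrable for all of them.

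Put $Y=\mathbb Z_2^m$ and $f_k(y)=2^{km}\pi_k^{-1}(y_k)\in\mathbb Z^n$, so that $|f_k|\le2^{(k+1)m}$. The reverse cocycle of $\Phi$ is
$$\beta(v,y)=\Phi^{-1}(y+v)-\Phi^{-1}(y)=\sum_k\big(f_k(y+v)-f_k(y)\big),\qquad v\in\mathbb Z^m.$$
Almost everywhere this sum has finitely many non-zero terms. We show that $\beta$ is cohomologous to a bounded cocycle, by cutting off each $f_k$ near the places where it can jump.

Reduce the $m$ coordinates of $y$ modulo $2^{kn}$ to elements of $[2^{kn}]$. Let $\ell_k(y)$ be the least distance from one of these residues to the set $\{0,2^{kn}-1\}$. Put
$$w_k=2^{k(n+m)/2},\qquad\chi_k=\min(1,\ell_k/w_k).$$
If the $i$-th residue equals $2^{kn}-1$, then $\chi_k(y)=\chi_k(y+e_i)=0$. Otherwise no carry reaches digit $k$, so $f_k(y+e_i)=f_k(y)$, while $\ell_k$ changes by at most $1$. In both cases,
$$|(\chi_kf_k)(y+e_i)-(\chi_kf_k)(y)|\le2^{(k+1)m}/w_k=2^m\,2^{-k(n-m)/2}.\tag{16}$$

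The set $\{\chi_k<1\}$ has measure at most $4mw_k2^{-kn}=4m\,2^{-k(n-m)/2}$. By the Borel–Cantelli lemma, $\zeta=\sum_k(1-\chi_k)f_k$ is almost everywhere a finite sum. Moreover,
$$\beta(e_i,y)+\zeta(y)-\zeta(y+e_i)=\sum_k\big((\chi_kf_k)(y+e_i)-(\chi_kf_k)(y)\big),$$
which is uniformly bounded by (16). The left side stays bounded if $\zeta$ is replaced by its coordinatewise integer part $\bar\zeta:Y\to\mathbb Z^n$.

Give $\Omega=\mathbb Z^n\times Y$ the product of counting measure and Haar measure. For $g\in\mathbb Z^n$ and $v\in\mathbb Z^m$, define
$$g\cdot(h,y)=(g+h,y),\qquad v\cdot(h,y)=(h-\beta(v,y),\,y+v).$$
These actions commute, are free, and preserve the measure. Choose
$$X_{\mathbb Z^m}=\{0\}\times Y,\qquad X_{\mathbb Z^n}=\{(-\bar\zeta(y),y):y\in Y\}.$$
Both sets have measure $1$.

The first set is a fundamental domain for $\mathbb Z^m$, because $v\mapsto\beta(v,y)$ is a bijection onto $\mathbb Z^n$. The associated cocycle sends $(g,(0,y))$ to the unique $v$ with $\beta(v,y)=g$. This is the cocycle of $\Phi$, so it is $\varphi$-integrable.

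The second set is a fundamental domain for $\mathbb Z^n$. Its associated cocycle is
$$\beta(v,y)+\bar\zeta(y)-\bar\zeta(y+v),$$
which is bounded for $v=\pm e_i$. This single ME is therefore $(\varphi,L^\infty)$-integrable for every gauge satisfying condition 4. The proof of Theorem A is complete. ∎
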